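\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\heading}[1]{\textbf{\textup{#1}}\hfill\par}

\title[Distinguished slopes and Seifert fillings]{Distinguished slopes and Seifert fibered fillings in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $X$ is obtained by adding a 2-handle to a genus two handlebody along a nonseparating curve, and $\partial X$ is incompressible. Berge found a distinguished slope $m$ on $\partial X$ and proved that no other slope can yield $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\,\#\,L(p,q)$. We show that $m$ also controls the lens space, reducible, and small Seifert fibered fillings. If $X$ is hyperbolic, lens space and reducing slopes lie within distance one of $m$, and small Seifert slopes lie within distance two. The last bound drops to one when filling at $m$ yields one of Berge's three types of manifold.

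\noindent Two consequences:
\begin{itemize}
\item Every Seifert fibered surgery on a hyperbolic tunnel-number-one knot in $S^3$ is integral. This is the tunnel-number-one case of a conjecture of Gordon.
\item The only non-integral exceptional surgeries on such knots are the toroidal surgeries of Eudave-Mu\~noz.
\end{itemize}
\end{abstract}

\maketitle

\begin{center}{CONTENTS}\end{center}

\noindent\textbf{Section \ref{intro})} Introduction.

\noindent\textbf{Section \ref{prelim})} Preliminaries.

\noindent\textbf{Section \ref{basics})} Basics of waves, seams and inner disks.

\noindent\textbf{Section \ref{lens})} Lens space and reducing slopes are close to the distinguished slope.

\noindent\textbf{Section \ref{seifert})} Small Seifert slopes are close to the distinguished slope.

\noindent\textbf{Section \ref{descent})} Outer Seifert disks have Seifert parents.

\noindent\textbf{Section \ref{heights})} The heights of a Seifert disk.

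\noindent\textbf{Section \ref{horizontal})} Splittings without fiber curves.

\noindent\textbf{Section \ref{consequences})} Surgeries on tunnel-number-one knots, and some examples.

\section{Introduction}\label{intro}

Suppose $H$ is a genus two handlebody, $R$ is a nonseparating simple closed curve on $\partial H$, and the manifold $X=H[R]$, formed by attaching a 2-handle along $R$, has incompressible boundary. Berge \cite{B20} showed that one wave based at $R$ is common to all connected Heegaard diagrams of $R$ without cut-vertices. This wave determines the \emph{distinguished slope} $m$ on $\partial X$. His main theorem says that a Dehn filling $X(s)$ can be $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\,\#\,L(p,q)$ only if $s=m$.

Lens spaces, other connected sums, and Seifert manifolds do arise at slopes different from $m$. The purpose of this paper is to show that these slopes are always close to $m$. Write $\Delta$ for the distance between slopes, and call a manifold \emph{small Seifert} if it fibers over $S^2$ with exactly three exceptional fibers.

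\begin{thm}\label{main}\heading{The distinguished slope controls lens space, reducible, and small Seifert fillings.}
Suppose $X=H[R]$ has incompressible boundary, $m$ is its distinguished slope, and $s$ is a slope on $\partial X$.
\begin{enumerate}
\item If $X$ is not Seifert fibered, and $X(s)$ is reducible or a lens space, then $\Delta(s,m)\le 1$.
\item If $X$ is hyperbolic and $X(s)$ is small Seifert, then $\Delta(s,m)\le 2$.
\item If, in \textup{(2)}, $X(m)$ is $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\,\#\,L(p,q)$, then $\Delta(s,m)\le 1$.
\end{enumerate}
\end{thm}

Note that (1) and (2) assume nothing about $X(m)$, which may be hyperbolic. Section \ref{consequences} discusses sharpness, and derives the following consequences.
\begin{itemize}
\item Seifert fibered surgeries on hyperbolic tunnel-number-one knots in $S^3$ are integral.
\item Each non-integral surgery on such a knot is hyperbolic, or is one of the half-integral toroidal surgeries of Eudave-Mu\~noz.
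\item Two distinguished slopes of a manifold which is not Seifert fibered are at most distance one apart, provided one of them is a lens space or reducing slope.
\end{itemize}

The first of these was conjectured for all hyperbolic knots in \cite[Conjecture 4.8]{G98}. That conjecture is known when the surgered manifold is a lens space \cite{CGLS87}, reducible \cite{GL87}, or Haken \cite{BZ94}, which leaves the small Seifert case. There the denominator of the slope is at most eight by \cite{LM13}, and further restrictions appear in \cite{BGL13} and \cite{IM18}.

The closest earlier result known to us is due to Kang \cite{K20}. Building on Berge's work, he proved integrality for a tunnel-number-one knot when the slope is represented by a curve $\alpha$, disjoint from $R$, such that $H[\alpha]$ is Seifert fibered. No such hypothesis is made here. For lens space surgeries on tunnel-number-one knots in Berge's three types of manifold, Li, Moriah and Pinsky \cite{LMP25} proved the finer result that the knot is doubly primitive. A positivity result for knots in lens spaces with lens space or reducible surgeries is announced in \cite[Section 13]{B20}.

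The proof of Theorem \ref{main} looks for a disk of $H$ with two properties. It should be adapted to the topology of $X(s)$, and it should belong to a diagram of $R$ without cut-vertices. The first property relates the arcs of its boundary to $s$, and the second relates them to $m$.

\begin{rem}
Gordon's conjecture for knots of higher tunnel number is not addressed here, nor is the position of general toroidal slopes relative to $m$.
\end{rem}

\section{Preliminaries}\label{prelim}

Throughout, $\Sigma=\partial H$. \emph{Curves} in $\Sigma$ are simple, closed, essential, and in minimal position with each other. The hyperelliptic involution $\iota$ preserves every curve, and exchanges the sides of every nonseparating curve \cite{HS89}. Two curves are \emph{coherent} if all of their intersections have the same sign.

Suppose $W$ is a handlebody bounded by $\Sigma$. By a \emph{disk} of $W$ we mean a nonseparating curve which bounds a disk in $W$. Two distinct disjoint disks form a \emph{complete set}. Any two complete sets are joined by a sequence $P_0,\dots,P_k$ in which $P_i$ is obtained by replacing one member of $P_{i-1}$ with a bandsum $C_i$ of its two members. The sequence is \emph{tight} if $C_{i+1}\notin P_{i-1}$ for all $i$. Shortest sequences are tight.

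A nonseparating curve $u$ is \emph{disk-busting} in $W$ if it meets every disk of $W$. It then also meets every separating curve which bounds a disk. By the Handle Addition Lemma \cite{J84}, $u$ is disk-busting if and only if $W[u]$ has incompressible boundary. In particular, a disk-busting curve does not represent a power of a primitive element of $\pi_1(W)$. Every other nonseparating curve represents $z^k$, with $z$ primitive and $k\ge0$, and it is a \emph{proper power} if $k\ge2$.

\begin{defn}\heading{Waves, seams and parents.}
Suppose $u$ is a nonseparating curve. Let $\Sigma_u$ be the complement of an open annular neighborhood of $u$, with boundary components $u^+$ and $u^-$. Let $T_u$ be the torus obtained by collapsing each of $u^\pm$ to a point. It is naturally identified with $\partial W[u]$.

A \emph{seam} at $u$ is a properly embedded arc in $\Sigma_u$ from $u^+$ to $u^-$. A \emph{wave} at $u$ is a properly embedded arc which becomes an essential loop in $T_u$, and so has a slope. The \emph{parents} of a wave are the two curves obtained by surgery on $u$ along it.

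If $u$ is a disk of $W$, then $T_u$ bounds the solid torus obtained by cutting $W$ along $u$. The meridian of this solid torus is the \emph{meridional} slope. The parents of a meridional wave form a complete set of disks.
\end{defn}

Arcs in $\Sigma_u$ are taken up to proper isotopy, and an arc \emph{misses} a curve if it can be isotoped off it. By pushing twisting into the annulus around $u$, a wave at $u$ and any finite set of curves can be put in minimal position simultaneously. We always do so.

The following three results will be used.

\begin{thm}[{\cite[Theorems 4.1 and 5.2]{B20}}]\label{berge}
Suppose $u$ is disk-busting in $W$. Then there is a wave at $u$, the \emph{distinguished wave}, which misses every complete set for which the diagram of $u$ is connected and has no cut-vertex. If a filling of $W[u]$ is $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\,\#\,L(p,q)$, then the filling slope is the slope of this wave.
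\end{thm}

\begin{thm}[\cite{CMZ81}]\label{cmz}
Suppose a cyclically reduced primitive word in a free group of rank two involves both generators. Then, after inverting generators if necessary, it is a positive cyclic word in which one generator occurs only with exponent one, and the exponents of the other differ by at most one.
\end{thm}

\begin{thm}[\cite{MS98}]\label{ms}
A genus two Heegaard splitting of a small Seifert manifold is \emph{vertical} or \emph{horizontal}. In the vertical case, one handlebody is a neighborhood of two exceptional fibers and a spanning arc of a vertical annulus joining them. In the horizontal case, the Heegaard surface is the union of two pages of an open book whose page is a once-punctured torus and whose monodromy is freely isotopic to a periodic map.
\end{thm}

Finally, given a slope $s$ on $\partial X=T_R$, write $X(s)=H\cup_\Sigma H'$. Here $H'$ is the handlebody in which $R$ is a disk with meridional slope $s$. The distinguished wave of $R$ in $H$ is denoted by $\omega$.

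\section{Basics of waves, seams and inner disks}\label{basics}

\begin{lem}\label{waves}\heading{A wave and its image cut out two annuli.}
Suppose $u$ is a nonseparating curve.
\begin{enumerate}
\item If $\eta$ is a wave at $u$, then $\eta$ and $\iota\eta$ cut $\Sigma_u$ into two annuli whose cores are the parents. The parents are the only nonperipheral curves in $\Sigma_u$ missing $\eta$.
\item An essential arc with both ends on one side of $u$, and disjoint from its image under $\iota$, is a wave. So each arc in which a curve meets $\Sigma_u$ is a wave or a seam.
\item If $\eta$ misses a curve $w$, then each wave of $w$ is parallel to $\eta$ or $\iota\eta$, and each seam of $w$ crosses exactly one parent, once.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $u$ and the parents cut $\Sigma$ into two pairs of pants, which $\iota$ exchanges. One contains $\eta$ and the other $\iota\eta$. This gives (1), and (3) follows since $w$ is invariant. If the arc in (2) has its ends on $u^+$ and is not a wave, it cuts off an annulus around $u^-$. This annulus contains no essential arc with both ends on $u^-$, a contradiction.
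\end{proof}

The \emph{type} of a seam is its class in $H_1(T_u,\{u^+,u^-\})$. Types form an affine lattice over $H_1(T_u)$. Given a slope $s$, the \emph{$s$-height} of a seam is its algebraic intersection number with a fixed curve of slope $s$. Heights are well-defined up to a common sign and additive constant. The \emph{$s$-width} of a curve at $u$ is the largest difference between the heights of its seams. When $u$ is a disk and no slope is named, the meridional slope is meant.

\begin{lem}\label{types}\heading{Types of disjoint seams.}
\begin{enumerate}
\item Two disjoint nonparallel seams have types differing by a primitive class. Three such seams give the vertices of a unimodular triangle, four give a parallelogram, and five do not exist.
\item Suppose $u$ and $w$ are coherent nonseparating curves which meet. Each of the conditions that $w$ has one, two, or at least three types at $u$ is symmetric in $u$ and $w$. In the case of two types, a unique curve misses $u\cup w$. Its slope is the difference of the two types.
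\item If $w$ misses a wave or curve of slope $s$ in $\Sigma_u$, then all waves of $w$ have slope $s$, and $w$ has $s$-width at most one.
\item If $w$ has at least three types, and has width at most one for two slopes $s$ and $s'$, then $\Delta(s,s')\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Two disjoint nonparallel seams form an essential simple loop in $T_u$. The three loops formed by three seams cannot all have the same slope, since their classes are primitive and, with suitable signs, sum to zero. They meet pairwise at most once, so the triangle is unimodular. The rest of (1) is elementary.

For (2), the complement of $u\cup w$ consists of disks, together with a punctured torus, an annulus, or nothing more, in the three cases. Statement (3) follows by cutting $T_u$ along the curve, or along the wave and its image. In (4), both slopes are directions of sides of one unimodular triangle.
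\end{proof}

We call the curve in Lemma \ref{types}(2) the \emph{companion} of $u$ and $w$. Note also that if $u$ is a disk of $W$, and $w$ is coherent with $u$ with successive heights $h_1,\dots,h_r$, then
\[
w=\tau\lambda^{h_1}\cdots\tau\lambda^{h_r}\quad\text{in }\pi_1(W).
\]
Here $(\tau,\lambda)$ is a basis, and $\lambda$ is the core of $W$ cut along $u$.

\begin{lem}\label{powers}\heading{Curves which are not disk-busting.}
Suppose $c$ is nonseparating and not disk-busting in $W$, and $u$ is a disk of $W$ meeting $c$. Then the waves of $c$ at $u$ are meridional, and $c$ has width at most one. If $c$ is a proper power, coherent with $u$, with at least two types, then two of its types have the same height. Moreover, a proper power misses exactly one disk.
\end{lem}

\begin{proof}
Let $y$ be a disk missing $c$. Either $y$ is a meridional curve in $\Sigma_u$, or an outermost subdisk shows that $y$ contains a meridional wave at $u$. So Lemma \ref{types}(3) gives the first assertion.

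If the second fails, $c$ has exactly two types, and they have different heights. Label the points of $c\cap u$ by $\mathbb Z/r$ in order along $u$. The seams form two bands, so following $c$ induces a rotation of $\mathbb Z/r$ of order $r$, and the seams of one type start on a proper interval. Since $c$ is a proper power, its sequence of heights has period less than $r$. So the interval is invariant under a nontrivial rotation, which is impossible.

Finally, if two distinct disks miss $c$, then either they form a complete set, or one contains a meridional wave at the other. In both cases a complete set misses $c$, and $c$ is trivial in $\pi_1(W)$.
\end{proof}

The next lemma is a form of the tree structure of the disk complex exploited by Cho and McCullough \cite{CM09}.

\begin{lem}\label{propagate}\heading{Waves propagate along tight sequences.}
Suppose $P_0,\dots,P_k$ is tight, and a curve $w$ contains a wave at $C_j$ disjoint from $P_{j-1}$. Then $w$ contains a wave at $C_i$ disjoint from $P_{i-1}$, for each $i\ge j$.
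\end{lem}

\begin{proof}
Such a wave at $C_i$ has parents $P_{i-1}$, so it meets $C_{i+1}$. It lies in the four-holed sphere complementary to $P_i$, which $C_{i+1}$ separates. Hence it meets $C_{i+1}$ at least twice, and a subarc between consecutive intersections is the next wave.
\end{proof}

\begin{defn}\heading{Inner and outer disks.}
Suppose $u$ is disk-busting in $H$. A disk $x$ of $H$ is \emph{outer} for $u$ if some meridional wave at $x$ misses $u$. Otherwise $x$ is \emph{inner} for $u$.
\end{defn}

By Lemma \ref{waves}(3), $x$ is inner whenever $u$ has a non-meridional wave at $x$.

\begin{lem}\label{inner}\heading{Inner disks miss the distinguished wave.}
Suppose $u$ is disk-busting in $H$, and $x$ is a disk of $H$.
\begin{enumerate}
\item If a meridional wave $\eta$ at $x$ misses $u$, then $u$ has width exactly one at $x$, and each parent of $\eta$ meets $u$ fewer times than $x$ does.
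\item If $x$ is inner for $u$, then $x$ misses the distinguished wave of $u$. If $x$ is also coherent with $u$, then either they have at least three types, or they have two types and their companion is a proper power in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parents in (1) are disks, so $u$ has seams crossing each of them. Thus (1) follows from Lemma \ref{waves}(3).

For (2), choose a complete set $\{x,y\}$ with $|y\cap u|$ minimal. The diagram of $u$ is connected, as $u$ is disk-busting. A cut-vertex would give a meridional wave at one of $x,y$ missing $u$ and the other disk \cite[Lemma 3.2]{B20}. It cannot be at $x$, which is inner. It cannot be at $y$, by (1) and minimality. So Theorem \ref{berge} applies.

Suppose $u$ and $x$ are coherent. With one type, they fill a punctured torus whose boundary bounds a disk in $H$, which is impossible. With two types, the complementary annulus in $T_x$ contains waves of every slope within distance one of the companion. So the companion is at distance at least two from the meridional slope.
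\end{proof}

\section{Lens space and reducing slopes are close to the distinguished slope.}\label{lens}

\begin{thm}\label{lensthm}\heading{Lens space and reducing slopes lie within distance one.}
Suppose $X$ is not Seifert fibered, and $X(s)$ is reducible or has Heegaard genus at most one. Then $\Delta(s,m)\le1$.
\end{thm}

\begin{proof}
The splitting $H\cup H'$ is reducible by \cite{H68}, \cite{W68} and \cite{BO83}. So Lemma \ref{innerexists} below provides a disk $x$ of $H$ which is inner for $R$ and not disk-busting in $H'$. Consider the arcs of $x$ at $R$. By Lemmas \ref{powers} and \ref{inner}, any wave among them has both slope $s$ and slope $m$, and $x$ has width at most one for both slopes. By Lemma \ref{types}(4) we are done, unless $x$ and $R$ are coherent with two types.

In that case their companion $f$ is a proper power in $H$, and its slope in $T_R$ is within distance one of both $s$ and $m$. If $f$ has slope $s$, we are again done. Otherwise $f$ is isotopic in $X(s)$ to the core of the filling, and the two types of $x$ have different $s$-heights. Then $x$ is primitive in $H'$ by Lemma \ref{powers}, so $T_x$ is a Heegaard torus of $X(s)$ containing $f$. This makes $X$ Seifert fibered, contrary to hypothesis.
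\end{proof}

The proof of the next lemma works outward from the disks which are not disk-busting. In a lens space, the primitive disks need not span a connected complex, as Cho and Koda showed \cite{CK15}. This is one reason for starting as close to $R$ as possible.

\begin{lem}\label{innerexists}\heading{Reducible splittings supply an inner disk.}
If $H\cup H'$ is reducible, then some disk of $H$ is inner for $R$ and not disk-busting in $H'$.
\end{lem}

\begin{proof}
Some disk of $H'$ is not disk-busting in $H$. Take a shortest sequence $P_0,\dots,P_k$ of complete sets of $H'$ such that $P_0$ contains such a disk $E$, and $R\in P_k$. All members of $P_1,\dots,P_k$ are disk-busting in $H$. Let $Q=P_1$ if $k\ge1$, and $Q=\{R\}$ if $k=0$. Then $Q$ is disjoint from $E$, so $E$ is not a disk of $H$.

Among the disks $x$ of $H$ with $|x\cap E|\le1$, choose one with $|x\cap Q|$ minimal. It is not disk-busting in $H'$. We show that it is inner for $R$.

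First, $x$ is inner for each $F\in Q$. For suppose a meridional wave $\eta$ at $x$ misses $F$. It is enough to find a parent of $\eta$ meeting each component of $(E\cup Q)\cap\Sigma_x$ at most once, since by Lemma \ref{inner}(1) this contradicts the choice of $x$. There are three cases.
\begin{enumerate}
\item $F$ has a wave at $x$. Then every component misses $\eta$, and either parent will do.
\item Two nonparallel seams of $F$ cross the same parent. Then the other parent is the core of the annulus complementary to these seams, and it will do.
\item $F$ is coherent with $x$ and has two types, one crossing each parent. By Lemma \ref{twins} below, $x$ is a proper power in $H'$, so it does not meet $E$ once. Thus $E$ is the companion of $x$ and $F$. It meets each parent once, and each arc of $Q$ is a seam parallel to one of $F$ or a wave parallel to $E$. Either parent will do.
\end{enumerate}

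Next, suppose $k\ge2$. The curves $E$ and $C_2$ are distinct and lie in the four-holed sphere complementary to $P_1$. So $E$ contains a wave at $C_2$ disjoint from $P_1$. By Lemma \ref{propagate}, for each $i\ge2$, $E$ contains a wave at $C_i$ with parents $P_{i-1}$, together with its image under $\iota$. At least one of these two waves is disjoint from $x$.

Suppose inductively that $x$ is inner for both members of $P_{i-1}$, but outer for $C_i$. Lemma \ref{inherit} below shows that $x$ and $C_i$ are coherent with two types. So $x$ has width zero at $C_i$, by Lemma \ref{twins}. But $x$ meets both members of $P_{i-1}$, so its width is one. It follows that $x$ is inner for every $C_i$, and hence for $R$.
\end{proof}

\begin{lem}\label{twins}\heading{Outer disks with two types.}
Suppose $x$ is a disk of $H$ which is not disk-busting in $H'$, and $C$ is a disk of $H'$ which is disk-busting in $H$. If $x$ is outer for $C$, and they are coherent with two types, then $x$ has width zero at $C$.
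\end{lem}

\begin{proof}
By Lemma \ref{inner}(1), the companion $g$ is a longitude of $H$ cut along $x$. So the exterior of $g$ in $H\cup H'$ is $H'[x]$, which has compressible boundary. The width of $x$ at $C$ is at most one. If it were one, $g$ would also be a longitude of $H'$ cut along $C$. Its exterior would then be $H[C]$, which has incompressible boundary.
\end{proof}

\begin{lem}\label{inherit}\heading{Missing a wave passes to a parent.}
Suppose $x$ and $C$ are nonseparating curves, a wave at $C$ misses $x$, and its parents $A$ and $B$ both meet $x$. Suppose $C$ has a wave, or at least three types, at $x$. Then each wave $\eta$ at $x$ which misses $C$ also misses $A$ or $B$.
\end{lem}

\begin{proof}
If $C$ has a wave at $x$, then $\eta$ is parallel to an arc of $C$, and misses both $A$ and $B$. Otherwise $A$, $B$ and $C$ are all coherent with $x$. In a pair of pants bounded by these three curves, each arc of $x$ joins $C$ to $A$ or to $B$. These arcs cut the pants into rectangles and one octagon.

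The rectangles show that each seam of $A\cup B$ at $x$ is parallel to a seam of $C$, except perhaps one seam of $A$ and one of $B$. Let $a$ and $b$ be their types. The octagon gives $a+b=r+r'$, where $r$ and $r'$ are types of $C$. If neither $a$ nor $b$ is a type of $C$, then $a=b$, since there are at most four types in all. But a vertex of a parallelogram is not the midpoint of two others. So one of $A,B$ has only types of $C$.
\end{proof}

\section{Small Seifert slopes are close to the distinguished slope.}\label{seifert}

In this and the next three sections, $M=X(s)=H\cup H'$ is small Seifert. Then $M$ is irreducible, has noncyclic fundamental group, and contains no separating incompressible torus. A weakly reducible genus two splitting is reducible, so every disk of either handlebody is disk-busting in the other.

Suppose $c=z^k$ is a proper power in a handlebody $W$, and $y$ is the disk missing $c$. Cut $W$ along $y$, and push the annulus $T_y-N(c)$ into the resulting solid torus. This gives an annulus $\mathcal A$ which splits $W$ into a solid torus $V$ and a handlebody $W_0$. Here $V\cap\Sigma=N(c)$, and $c$ winds $k$ times around $V$. The handlebody $W_0$ is $\Sigma_c\times I$ with a 2-handle attached along $y$, and $\pi_1(W_0)=\langle z^k,t\rangle$ for some basis $(z,t)$ of $\pi_1(W)$.

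If a disk-busting curve $u$ misses $c$, then $\mathcal A$ is essential in $W[u]$. Indeed, it is incompressible because $\partial W[u]$ is, and if it were boundary-parallel, $W[u]$ would be homeomorphic to $V$.

\begin{defn}\heading{Fiber curves and Seifert disks.}
A \emph{fiber curve} is a curve which is a proper power in both $H$ and $H'$. A \emph{Seifert disk} is a disk of $H$ which misses a fiber curve. A fiber curve is \emph{thin} at a disk $D$ of $H'$ if it has no waves, and at most one type, at $D$.
\end{defn}

\begin{thm}\label{seifertthm}\heading{Small Seifert slopes lie within distance two.}
Suppose $X$ is hyperbolic and $X(s)$ is small Seifert. Then $\Delta(s,m)\le2$. If $X(m)$ is $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\,\#\,L(p,q)$, then $\Delta(s,m)\le1$.
\end{thm}

\begin{proof}
By Lemma \ref{nofiber} below, we may assume that there is a fiber curve. Choose a Seifert disk $x$ with $|x\cap R|$ minimal. Lemmas \ref{parent} and \ref{inner}(1) show that $x$ is inner for $R$. So $x$ misses $\omega$. By Lemma \ref{thin}, no fiber curve is thin at $R$. There are two cases.

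First, suppose $x$ and $R$ are not coherent. Then $\omega$ is parallel to an arc of $x$, so it misses any fiber curve $c$ which misses $x$. If $c$ has a wave at $R$, that wave has slope $m$, and also slope $s$ by Lemma \ref{powers}. Otherwise the same lemma gives two types of $c$ whose difference has slope $s$. Their $m$-heights differ by at most one, so $\Delta(s,m)\le1$.

Next, suppose $x$ and $R$ are coherent. Since $X$ contains no essential annulus, no proper power of $H$ misses $R$. So $x$ has at least three types at $R$, by Lemma \ref{inner}(2). Its $m$-width is at most one, so two of these types have a difference of slope $m$. Hence $\Delta(s,m)$ is at most the $s$-width of $x$. By Lemma \ref{blocks}, this width is at most two. This proves the first assertion.

Now suppose $\Delta(s,m)=2$. Normalize the $s$-heights of $x$ to be $0,1,2$, as in Lemma \ref{blocks}. There is one type of height $0$ and one of height $2$, and their difference has slope $m$. So the seams of heights $0$ and $2$ all cross one parent $m_2$ of $\omega$. No three types are collinear, so the seams of height $1$ cross the other parent $m_1$.

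Write $X(m)=H\cup H''$. Then $\{m_1,m_2\}$ is a complete set of disks of $H''$, and the diagram of $x$ with respect to it is positive. By Lemma \ref{blocks}, the heights of $x$ contain the blocks $0,2$ and $1,1$. Thus $x$ crosses $m_2$ twice in succession, and crosses $m_1$ twice in succession. It follows that the graph of the diagram, with parallel edges merged, is a cycle through all four vertices. In particular, it is connected and has no cut-vertex, and $x$ is disk-busting in $H''$.

Suppose $X(m)$ is one of the listed manifolds. It is the filling of $H''[x]$ along the meridional slope of $x$ in $H$. So Theorem \ref{berge}, applied to $x$ in $H''$, gives a wave $\eta$ at $x$ which has this slope and misses $m_1\cup m_2$. The diagram has two non-rectangular faces, so $m_1\cup m_2$ has four types at $x$, by an Euler characteristic count in $T_x$. The arcs of $R$ at $x$ are seams disjoint from $m_1\cup m_2$, so each is parallel to an arc of $m_1\cup m_2$. Hence $\eta$ misses $R$. This is a contradiction, as $x$ is inner for $R$.
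\end{proof}

Theorems \ref{lensthm} and \ref{seifertthm} together give Theorem \ref{main}. It remains to prove the four lemmas just used.

\begin{lem}\label{thin}\heading{Hyperbolic manifolds have no thin fiber curves.}
If a fiber curve $c$ is thin at $R$, then $X$ is not hyperbolic.
\end{lem}

\begin{proof}
If $c$ misses $R$, then $X$ contains an essential annulus. Otherwise $c$ and $R$ fill a punctured torus. Its boundary bounds a disk in $X$ on the side of $\Sigma$ opposite to $H$. This disk cuts off a solid torus $U$ with meridian $R$, around which $c$ winds at least twice. Let $V\subset H$ be the solid torus associated with $c$. Then $U\cup V\subset X$ is Seifert fibered over the disk with two exceptional fibers.

Suppose $X$ is hyperbolic. Then $\partial(U\cup V)$ is not boundary-parallel, so it compresses to the outside. The outside contains $\partial X$, so $U\cup V$ lies in a ball. But the core of $V$ is primitive in $\pi_1(H)$, and so $\pi_1(X)$ is cyclic, a contradiction.
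\end{proof}

The following description of Seifert disks is needed in the next two sections.

\begin{lem}\label{structure}\heading{The structure of a Seifert disk.}
Suppose $x$ is a Seifert disk, $c=z^k$ is any proper power of $H'$ missing $x$, and $x'$ is the disk of $H'$ missing $c$. Then:
\begin{enumerate}
\item $c$ is a fiber curve.
\item $\pi_1(\Sigma_c)/\langle\!\langle x,x'\rangle\!\rangle\cong\mathbb Z$.
\item $x$ is conjugate to a primitive element of $\langle z^k,t\rangle$, for some basis $(z,t)$ of $\pi_1(H')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H'=V'\cup_{\mathcal A}H_0'$ as above. For (2) and (3), it is enough to show that $H_0'[x]$ is a solid torus.

First, suppose $c$ is a fiber curve, and write $H=V\cup H_0$. Then $V\cup V'$ is Seifert fibered over the disk with two exceptional fibers, and its exterior is $H_0\cup H_0'\cong H_0'[x]$. The torus between them compresses into the exterior. As $\pi_1(M)$ is not cyclic, $V\cup V'$ does not lie in a ball. So $H_0'[x]$ is a solid torus. It follows that $H'[x]=V'\cup H_0'[x]$, whose boundary is incompressible, is Seifert fibered over the disk with two exceptional fibers, with $c$ as a fiber.

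For any other $c$, the annulus $\mathcal A$ is essential and separating in this Seifert manifold. It is therefore vertical, and cuts $H'[x]$ into two solid tori. Also $c$ has the same slope in $T_x$ as the first fiber curve, so it is a proper power in $H$.
\end{proof}

\section{Outer Seifert disks have Seifert parents.}\label{descent}

\begin{lem}\label{second}\heading{Finding a second fiber curve.}
Suppose $c$ is a fiber curve, $x$ and $x'$ are the disks of $H$ and $H'$ missing it, and $\sigma$ is a seam at $c$ missing $x'$. Then $\partial N(c\cup\sigma)$ bounds a disk in $H'$, and $\sigma$ meets $x$. If $\sigma$ meets $x$ once, there is a fiber curve disjoint from $N(c\cup\sigma)$ and $x$. The same holds with the roles of $H$ and $H'$ exchanged.
\end{lem}

\begin{proof}
The curve $\partial N(c\cup\sigma)$ bounds a punctured torus containing $x'$. So it bounds a disk in $H'$, and must meet $x$. If $\sigma$ meets $x$ once, then $x$ is a bandsum of $c$ and a curve $c^*$ in that punctured torus. In a suitable basis of $\pi_1(H')$ we have $c=z^k$, $c^*=t^l$ and $x=z^kt^l$. Since $x$ is disk-busting, $|l|\ge2$. Also $c^*$ and $c$ have the same slope in $T_x$, so $c^*$ is a proper power in $H$.
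\end{proof}

\begin{lem}\label{parent}\heading{One parent of an outer Seifert disk is a Seifert disk.}
Suppose $x$ is a Seifert disk, and a meridional wave $\eta$ at $x$ misses a disk $D$ of $H'$. Then a parent of $\eta$ is a Seifert disk.
\end{lem}

\begin{proof}
All fiber curves missing $x$ have the same slope in $T_x$. So each meets $\eta$ algebraically $n$ times, for some $n\ge2$. Given such a curve $c$, call the subarcs of $\eta$ between consecutive points of $\eta\cap c$ the \emph{middle arcs} at $c$. They are disjoint from $x$, $D$ and $\iota\eta$, and each is a wave or a seam at $c$. Let $x'$ be the disk of $H'$ missing $c$. We claim that $c$ can be chosen so that:
\begin{equation}\label{goal}
\text{All middle arcs at $c$ are parallel to one seam $\sigma$, and $|\sigma\cap x'|=1$.}
\end{equation}

The lemma follows from this. Indeed, $\eta$ then meets the punctured torus $F=N(c\cup\sigma)$ in a single essential arc. The nonseparating curve $y\subset F$ missing this arc is disjoint from $x$ and $\eta$, so it is a parent of $\eta$. Lemma \ref{second} gives a fiber curve disjoint from $F$, and hence from $y$.

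To prove the claim, start with a fiber curve $c$ missing $x$ for which $|c\cap D|$ is minimal. This number is not zero. Otherwise the heights of $D$ at $x$ would differ by multiples of $n$, contrary to Lemma \ref{inner}(1).

Write $H'=V'\cup_{\mathcal A}H_0'$, and arrange that the disk bounded by $D$ meets $\mathcal A$ only in arcs. An outermost subdisk cannot lie in $V'$, since it would meet $c$ once. So it lies in $H_0'$, and meets $\Sigma$ in an arc $\rho$ of $D$ at $c$. If $\rho$ is a wave, the subdisk shows that one of its parents is $x'$. If $\rho$ is a seam, boundary compression of $\mathcal A$ shows that $\partial N(c\cup\rho)$ bounds a disk in $H'$. Then $\rho$ misses $x'$ and meets $x$. There are three cases.

\smallskip
\emph{Case 1: $\rho$ is a wave.} Since $x$ meets $x'$, it is not a parent of $\rho$. So no middle arc is a wave, as such a wave would be parallel to $\rho$ or $\iota\rho$ and would miss $x$. Thus each middle arc is a seam crossing one parent of $\rho$ once. By Lemma \ref{second}, this parent is $x'$. If two middle arcs were not parallel, the only curve missing both would be the other parent. But $x$ misses both. So \eqref{goal} holds.

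\smallskip
\emph{Case 2: $\rho$ is a seam and $a=|\rho\cap x|\ge2$.} Suppose a middle arc is a wave, or two middle arcs are nonparallel seams. Then $x$ is the core of an annulus complementary to the wave and its image, or to the two seams. This forces $a\le1$. So all middle arcs are parallel to one seam $\sigma$, which is not parallel to $\rho$. Let $b=|\sigma\cap x'|$.

The surface $\Sigma_c$ is the union of the punctured tori $\Sigma_c-\sigma$ and $\Sigma_c-\rho$, which contain $x$ and $x'$ respectively. They intersect in an annulus, whose core meets $x$ in $a$ points and $x'$ in $b$ points. By van Kampen's theorem,
\[
\pi_1(\Sigma_c)/\langle\!\langle x,x'\rangle\!\rangle\cong\langle\,\alpha,\beta\mid\alpha^a=\beta^b\,\rangle.
\]
This group is $\mathbb Z$ by Lemma \ref{structure}. So $b=1$, and \eqref{goal} holds.

\smallskip
\emph{Case 3: $\rho$ is a seam meeting $x$ once.} The curve $\Gamma=\partial N(c\cup\rho)$ cuts $\Sigma$ into punctured tori $F_1$ and $F_2$, with $c_1=c$ in $F_1$. By Lemma \ref{second}, $F_2$ contains a fiber curve $c_2$ missing $x$. Let $y_i$ be the disk of $H'$ in $F_i$.

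The arc $\rho$ of $D$ has both ends on $c_1$ and misses $c_2$. Since $|c_2\cap D|\ge|c_1\cap D|$, some arc of $D$ has both ends on $c_2$ and misses $c_1$. Now in the four-holed sphere complementary to $c_1\cup c_2$, a wave at one of these curves separates the two sides of the other. So this second arc is a seam, as it is disjoint from $\rho$. For the same reason, no wave at either curve in this four-holed sphere is disjoint from $D$.

The curves $x,c_1,c_2$ form a pants decomposition. It follows that $\eta$ crosses $c_1$ and $c_2$ alternately, $n$ times each, and crosses $\Gamma$ once between successive crossings. So $\eta$ contains $2n-2\ge2$ consecutive arcs with both ends on $\Gamma$, lying alternately in $F_1$ and $F_2$. Define the \emph{exponent} of such an arc in $F_i$ to be its algebraic intersection number with $y_i$. It is not zero, because the arc meets $c_i$ once, while $y_i$ meets $c_i$ at least twice.

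Consider the graph with vertices $y_1^\pm,y_2^\pm$ whose edges are the subarcs of $\eta\cup\iota\eta$ between consecutive crossings with $y_1\cup y_2$. It is invariant under $\iota$ and disjoint from $D$. It has no cycle through all four vertices, since $D$ either misses $y_1\cup y_2$ or has an outermost arc returning to one vertex. But such a cycle would exist in each of the following situations:
\begin{enumerate}
\item Both signs occur among the exponents in one $F_i$. This gives the cycle $y_1^+y_2^+y_1^-y_2^-$.
\item Both $F_1$ and $F_2$ contain an exponent of absolute value at least two. This gives edges $y_1^+y_1^-$ and $y_2^+y_2^-$. An edge from $y_1^\pm$ to $y_2^\pm$ and its image complete the cycle.
\end{enumerate}
So, after renumbering if necessary, the exponents in $F_1$ are all $1$ or all $-1$.

The middle arcs at $c_2$ are therefore seams which meet $y_1$ once, all with the same sign. If two were not parallel, their types would differ by $\pm[x]$ in $H_1(T_{c_2})$, and $[x]$ has nonzero intersection number with $y_1$. So they are all parallel. As $y_1$ is the disk of $H'$ missing $c_2$, \eqref{goal} holds for $c_2$.
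\end{proof}

\section{The heights of a Seifert disk.}\label{heights}

Sequences of heights are read periodically along a curve, and $1^j$ denotes $j$ consecutive ones.

\begin{lem}\label{blocks}\heading{A wide Seifert disk has width two, and repeats its middle height.}
Suppose $x$ is a Seifert disk, $D$ is a disk of $H'$ coherent with $x$, and $x$ has width at least two at $D$. Suppose no fiber curve missing $x$ is thin at $D$, and let $c$ be a fiber curve missing $x$.

Then the heights at $D$ can be normalized so that those of $x$ lie in $\{0,1,2\}$ and those of $c$ lie in $\{0,1\}$. With this normalization, $x$ has one type of height $0$ and one of height $2$, and its heights contain the blocks
\[
0,2,0\qquad\text{and}\qquad 0,1^j,0\quad\text{for some }j\ge2.
\]
\end{lem}

\begin{proof}
A wave of $c$ at $D$ would be meridional and miss $x$, contrary to the width of $x$. So $c$ is coherent with $D$. By Lemma \ref{powers}, it has two types of the same height, which we take to be $1$. By Lemma \ref{types}(1), each seam disjoint from these has height $0$, $1$ or $2$. So $x\cup c$ has exactly four types, of heights $0,1,1,2$, and $x$ has the first and last. Since $c$ has width at most one, we may choose the sign so that its heights lie in $\{0,1\}$.

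There is a disk $D'$ of $H'$, disjoint from $D$, which crosses each of these seams of height $h$ exactly $h$ times, always in the same direction. To see this, identify $T_D$ with $\mathbb R^2/\mathbb Z^2$ so that the seams of heights $0,1,1,2$ are the segments to $(\frac34,\frac34)$ from $(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$. Take $D'$ to be the line on which the coordinates sum to $\frac14$.

Let $\tau$ and $\lambda$ be the generators of $\pi_1(H')$ dual to $D$ and $D'$. Then $x$ and $c$ are the positive words $\prod\tau\lambda^{h_i}$. Rewrite
\[
x=\prod\lambda\tau^{a_i}.
\]
The $a_i$ are the heights of $x$ at $D'$. Since $x$ contains $\lambda^2$ and $\tau^2$, their minimum is $0$ and their maximum is some $N\ge2$. By direct substitution:
\begin{equation}\label{translate}
\text{The blocks $N,0,N$ and $N,1^j,N$ in $(a_i)$ give $0,2,0$ and $0,1^{j+1},0$ in $(h_i)$.}
\end{equation}
So it is enough to find the former blocks, with $j\ge1$.

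We make two observations. First, the opening paragraph applies to every fiber curve missing $x$. So each is coherent with $D$ and has a seam of height $1$. In particular, none is a power of $\tau$ or of $\lambda$.

Second, suppose some fiber curve missing $x$ is $z^k$, where $z=\lambda\tau^g$. We claim that $g=N$, that $x$ is a primitive word in $z^k$ and $\tau^{-1}$, and that each maximal power of $z$ in $x$ is $z^k$. Any $t$ forming a basis with $z$ has the form $z^p\tau^{\pm1}z^q$. So Lemma \ref{structure}(3) and Theorem \ref{cmz} show that
\[
x=\prod\tau^{\varepsilon}z^{e_i},\qquad e_i\in\{e,e+k\},
\]
for a fixed sign $\varepsilon$ and integer $e$, and that this word is primitive in $\tau^\varepsilon z^e$ and $z^k$. Compare it with $x=\prod z\tau^{a_i-g}$. The fixed sign forces $g\le0$ or $g\ge N$. Then some $|a_i-g|\ge2$, so some $e_i=0$, and the nonzero $e_i$ all equal $k$. As $k\ge2$, some $a_i$ equals $g$. The first observation excludes $g=0$, and the claim follows.

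In particular, $c$ is not a power of $\lambda\tau$. So $c$ has a seam of height $0$ at $D$. Hence $|c\cap D'|<|c\cap D|$, and $c$ contains $\tau^2$. We now argue by induction on $|c\cap D|$. There are two cases.

First, suppose no fiber curve missing $x$ is thin at $D'$. Then the lemma holds for $D'$ and $c$ by induction, so $N=2$. Since $c$ contains $\tau^2$, the normalized heights at $D'$ are $2-a_i$. Thus $(a_i)$ contains $2,0,2$ and $2,1^j,2$, and \eqref{translate} applies.

Next, suppose some fiber curve missing $x$ is thin at $D'$. It is not a power of $\tau$, so it meets $D'$, and it is a power of some $\lambda\tau^g$. By the second observation, $x=\prod z\tau^{a_i-N}$ is primitive in $z^k$ and $\tau^{-1}$. The longest power of $\tau^{-1}$ has length $N$, so all have length $N$ or $N-1$ by Theorem \ref{cmz}. Thus each $a_i\ne N$ is $0$ or $1$. Since $k\ge2$, both of its neighbors equal $N$. This gives the block $N,0,N$, and it remains to show that some $a_i$ is $1$.

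If not, the heights of $x$ at $D'$ are $0$ and $N$. The height differences in a unimodular triangle are coprime, so $x$ has exactly two types at $D'$. The companion of $x$ and $D'$ is then $\tau^{\pm N}$, which is a fiber curve by Lemma \ref{structure}(1). This contradicts the first observation.
\end{proof}

\section{Splittings without fiber curves.}\label{horizontal}

\begin{lem}\label{nofiber}\heading{Without a fiber curve the distance is at most one.}
Either $\Sigma$ contains a fiber curve, or $\Delta(s,m)\le1$.
\end{lem}

\begin{proof}
Apply Theorem \ref{ms}. In a vertical splitting, a regular fiber near one of the two chosen exceptional fibers lies on $\Sigma$. It is a proper power of that fiber in one handlebody, and of the third exceptional fiber in the other. So suppose the splitting is horizontal.

Represent the page by a square or hexagonal flat torus, with the origin blown up to its circle of directions, so that the periodic map is a rotation. Write $\Sigma=F_0\cup B\cup F_1$, where $F_0$ and $F_1$ are copies of the page and $B=S^1\times I$. Let $\Lambda$ be the core of $B$. Each lattice direction gives a straight arc in the page, with antipodal ends, and hence a product disk in each handlebody. There is a real number $\theta$, which includes the boundary twisting of the monodromy, such that these disks are as follows.
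\begin{itemize}
\item The disk $x_\gamma$ of $H$ consists of the arcs of direction $\gamma$ in $F_0$ and $F_1$, and two vertical segments in $B$.
\item The disk $y_\delta$ of $H'$ consists of the arc of direction $\delta$ in $F_0$, the arc of direction $\delta+\theta$ in $F_1$, and two helices in $B$ turning through the angle $\theta$.
\end{itemize}
After a reflection, $\theta\ge0$. Also $\theta\notin2\pi\mathbb Z$, since $M$ has first Betti number at most one.

\smallskip
\emph{Case 1: $\theta<2\pi$.} Write $\theta=j\pi-2\delta$, with $j\in\{1,2\}$ and $\delta\in\{\frac\pi6,\frac\pi3,\frac\pi4,\frac\pi2\}$. The lattice is hexagonal for the first two values of $\delta$, and may be taken square for the last two. Let a shortest lattice vector have direction $0$. It forms a basis with the primitive vector in each of the directions $\pm\delta$. So $x_0$ and $y_\delta$ are disjoint in $F_0\cup F_1$, and they meet $2(j-1)$ times in $B$. They cannot be disjoint, so they meet twice.

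The half-turn exchanges the two points and reverses both curves, so the curves are coherent. A word $\tau\lambda^h\tau\lambda^{h'}$ with $|h-h'|\le1$ is a power of a primitive element. Hence each of the two disks has width at least two at the other, and their companion is a fiber curve.

\smallskip
\emph{Case 2: $\theta>2\pi$.} Take a shortest sequence $P_0,\dots,P_k$ of complete sets of $H'$ such that $P_0$ consists of two product disks and $R\in P_k$. Let $x=x_\gamma$, where $\gamma$ differs from the directions of the four straight arcs of $P_0$. Then $x$ and $P_0$ are in minimal position. Indeed, $\partial B$ would cut a bigon into bigons, triangles and rectangles. Straight arcs of different directions bound no such pieces in $F_0$ or $F_1$, and there are no bigons in $B$.

Each helix crosses both vertical segments of $x$. So each $y\in P_0$ has a wave at $x$, and $x$ has a wave at $y$, parallel to an arc of $\Lambda$. The parents of these waves lie in the pages, and are primitive in both handlebodies. So each wave is at distance one from the corresponding meridional slope. If $k=0$, it follows that $x$ is inner for $R$. The waves of $x$ at $R$ then have slope $m$, and $\Delta(s,m)=1$.

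Suppose $k\ge1$. The set $P_0$ cuts $\Lambda$ into four arcs, forming a cycle in the complementary four-holed sphere. Each vertical segment of $x$ crosses all four helices, so it contains arcs parallel to at least three of them. By symmetry under $\iota$, $x$ contains arcs parallel to all four. A nonperipheral curve in the four-holed sphere which meets each of the four arcs at most once is a product disk, or separates $\Sigma$. By minimality, $C_1$ is not a product disk. So it crosses one of the arcs twice, and $x$ contains a wave at $C_1$ disjoint from $P_0$.

By Lemma \ref{propagate}, $x$ has a meridional wave at every $C_i$. So every $C_i$ has waves at $x$. Since $C_i$ is disjoint from $P_{i-1}$, induction shows that these are parallel to arcs of $\Lambda$, and so are not meridional. Hence $x$ is inner for $R=C_k$. The waves of $x$ at $R$ therefore have slope $m$, and $m=s$.
\end{proof}

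\section{Surgeries on tunnel-number-one knots, and some examples.}\label{consequences}

\begin{cor}\label{gordon}\heading{Seifert fibered surgeries are integral.}
Suppose $K$ is a hyperbolic tunnel-number-one knot in $S^3$. Then every nontrivial surgery on $K$ which yields a Seifert fibered space is integral.
\end{cor}

\begin{proof}
Write the exterior of $K$ as $H[R]$. By Theorem \ref{berge}, $m$ is the meridian. A closed orientable Seifert fibered space is reducible, has Heegaard genus at most one, is small Seifert, or is Haken. Theorems \ref{lensthm} and \ref{seifertthm} cover the first three cases. Boyer and Zhang \cite[Corollary J]{BZ94} showed that a Haken Seifert fibered space arises from a knot in $S^3$ only by integral surgery.
\end{proof}

\begin{cor}\heading{Non-integral exceptional surgeries.}
Suppose a non-integral surgery on a hyperbolic tunnel-number-one knot $K$ in $S^3$ is not hyperbolic. Then $K$ is an Eudave-Mu\~noz knot, and the surgery is its half-integral toroidal surgery.
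\end{cor}

\begin{proof}
By Theorem \ref{lensthm}, Corollary \ref{gordon} and geometrization, the surgered manifold contains an incompressible torus. Gordon and Luecke \cite[Theorem 1.1]{GL04} proved that the surgeries of Eudave-Mu\~noz are the only non-integral toroidal surgeries on hyperbolic knots.
\end{proof}

Berge conjectured that distinct distinguished slopes, arising from different tunnels of one manifold, are distance one apart \cite[Section 14]{B20}. Theorem \ref{lensthm} immediately gives the following case.

\begin{cor}
Suppose $X$ is not Seifert fibered, and $m$ and $m'$ are the distinguished slopes of two tunnels of $X$. If $X(m')$ is reducible or a lens space, then $\Delta(m,m')\le1$.
\end{cor}

\begin{ex}\heading{Distance one occurs.}
The $(-2,3,7)$-pretzel knot is hyperbolic and has tunnel number one. Its surgeries of slopes $18$ and $19$ are lens spaces, and its surgery of slope $17$ is small Seifert. So parts (1) and (3) of Theorem \ref{main} are sharp.
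\end{ex}

\begin{ex}\heading{Distance two occurs.}
The figure-eight sister m003 has two fillings with finite noncyclic fundamental group whose slopes are distance three apart \cite{BZ96}. Only one slope is within distance one of both. Berge's computer survey \cite[Section 14]{B20} reports two different distinguished slopes for m003. Granting that computation, one of them is at distance two from a small Seifert slope. So part (2) of Theorem \ref{main} is sharp, and the hypothesis on $X(m)$ in part (3) cannot be dropped.
\end{ex}

\end{document}
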